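\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bS}{\mathbb S}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}\newcommand{\rd}{\mathrm d}
\newcommand{\tS}{\widetilde{\bS}}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\codim}{codim}

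\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{Scanning maps from hypersurfaces, down to the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, in a range of degrees, the homology of the moduli space of smooth hypersurfaces in a complex projective $n$-fold equipped with a map to an $(n-1)$-connected space. This halves the connectivity required by a theorem of Aumonier and enlarges its range. Examples show that neither the connectivity nor the range can be improved in general. The proof combines a convergence theorem for section spaces below the dimension of the source with a Lefschetz theorem for singular hypersurfaces.
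\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected smooth complex projective variety $X$ of complex dimension $n\geq1$, a very ample line bundle $\cL$, and a fibration $Y\to X$. Write $\cM(\cL)$ for the space of non-singular sections of $\cL$, and $V(s)$ for the zero locus of a section $s$. We study the moduli space
\[
 \cM(\cL;Y)=\{(s,g)\mid s\in\cM(\cL),\ g\text{ a continuous section of }Y|_{V(s)}\}
\]
and its scanning map to the space of sections of the fibrewise join
\[
 E=S(\cL)*_X\big(S(\Omega^1_X\otimes\cL)\times_XY\big),
\]
where $S(-)$ denotes a sphere bundle. Both were introduced by Aumonier \cite{Aum26}. He proved that for $d$-jet ample $\cL$ the scanning map is a homology isomorphism in degrees $*<\frac{d-3}{2}$, provided that $Y\to X$ has a section and has $(2n-2)$-connected fibres. Our main result is the following.

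\begin{maintheorem}\label{thm:A}
Let $\cL$ be $d$-jet ample with $d\geq1$, and let $Y\to X$ be any fibration with $(n-1)$-connected fibres. Then the scanning map
\[
 \cM(\cL;Y)\lra\Gamma(X;E)
\]
induces an isomorphism on integral homology in degrees $*<d/2$ and a surjection in degrees $*\leq d/2$. In particular, it induces an isomorphism of integral cohomology rings in degrees $*<d/2$.
\end{maintheorem}

For curves on a surface this allows every simply connected target. In all dimensions it allows the Eilenberg--MacLane spaces $K(A,n)$, the first ones for which the middle cohomology of $V(s)$ contributes only to positive homotopy groups of the mapping space. The hypothesis and the conclusion are both sharp.

\begin{maintheorem}\label{thm:B}
\begin{enumerate}
\item For every $X$ there is an $(n-2)$-connected space $F$ such that, for $Y=X\times F$ and every sufficiently high power of $\cL$, the scanning map is not a bijection on $\pi_0$.
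\item For every $d\geq1$ there is a $d$-jet ample line bundle on $X=\bP^1$ for which the scanning map with $Y=X$ is not surjective on homology in degree $\lfloor d/2\rfloor+1$.
\item For $X=\bP^2$, $\cL=\cO(2)$ and $Y=X\times S^2$, the scanning map is not injective on $H_1$. So $*<d/2$ cannot be replaced by $*\leq d/2$.
\end{enumerate}
\end{maintheorem}

Without any connectivity hypothesis, one has to change the target. Factor an arbitrary fibration as $Y\to Y'\to X$, where $Y'$ is the fibrewise $(n-1)$st Postnikov stage. Let $\cM^{\mathrm{ext}}(\cL;Y)$ be the union of those components of $\cM(\cL;Y)$ on which the image of $g$ in $Y'$ extends to a section over $X$. Let $E'$ be the homotopy pushout of
\[
 S(\cL)\times_XY'\longleftarrow S(\cL)\times_XY\lra S(J^1\cL)\times_XY.
\]

\begin{maintheorem}\label{thm:C}
Let $\cL$ be $d$-jet ample with $d\geq1$. For every fibration $Y\to X$ there is a scanning map $\cM^{\mathrm{ext}}(\cL;Y)\to\Gamma(X;E')$ satisfying the conclusion of Theorem~\ref{thm:A}. If $n\geq2$ and $\pi_{n-1}$ of the fibre vanishes at all basepoints, then $\cM^{\mathrm{ext}}(\cL;Y)=\cM(\cL;Y)$.
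\end{maintheorem}

\subsection{Earlier work and the method}
For $Y=X$ the comparison is the h-principle of \cite{Aum25}, proved in degrees $*<\frac{d-1}2$. Before that, Tommasi \cite{Tom} had computed the rational cohomology for $X=\bP^n$ in degrees $*<\frac{d+1}2$. Das and Howe \cite{DH} gave an algebraic approach, and Aumonier and Das \cite{AD} treated marked points. The connectivity in Theorem~\ref{thm:A} matches that in the work of Cohen and Madsen \cite{CM} on surfaces, and of Galatius and Randal-Williams \cite{GRW} in higher dimensions. Those results let the manifold vary freely, rather than in a linear system.

The proof in \cite{Aum26} uses the Goodwillie tower in the variable $Y$. That tower is only guaranteed to converge when the connectivity of $Y$ reaches $\dim_\bR V(s)=2n-2$. We work instead with the homotopy fibres of the Pontryagin--Thom map
\[
 \Gamma(V(s);Y)\lra\Gamma(X;S(\cL)*_XY),
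\]
whose target does not depend on $s$. These fibres are section spaces of constructible sheaves on $X$. The Lefschetz theorem makes them connected, and this turns out to be enough for a tower of polynomial approximations to converge, at half the usual speed. We then let $s$ range over a whole vector space of sections, where interpolation kills the first layers of the tower. This requires control of the tower at singular hypersurfaces.

Several ideas are borrowed. The tower is a sheaf-theoretic form of Weiss's manifold calculus \cite{Wei}, and is closely related to the towers of Arone \cite{Aro} and Malkiewich \cite{Mal}. Proposition~\ref{prop:cells} follows the cell induction of \cite{Mal,Aum26}, and the joins in Theorem~\ref{thm:convergence} are Goodwillie's \cite{Goo3}. Our treatment of the discriminant is a truncated Vassiliev resolution \cite{Vas,Mos}. Section~\ref{sec:lefschetz} adapts Teissier's idealistic Bertini theorem \cite{Tei} and Kuo's vector field argument \cite{Kuo}. For the related principle that hypersurfaces with defect are very singular, see Lindner \cite{Lin}.

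\subsection{Outline}
Section~\ref{sec:moduli} describes the scanning map using sheaves. Section~\ref{sec:tower} constructs the tower and proves its convergence, and Section~\ref{sec:lefschetz} supplies the Lefschetz theorems. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:comparison}, and Theorem~\ref{thm:B} in Section~\ref{sec:sharp}.

\subsection*{Shortcomings}
The range is optimal as a statement about all $X$. We do not determine the best range for a fixed $n\geq2$, which may well be larger. Theorem~\ref{thm:C} says nothing about the components outside $\cM^{\mathrm{ext}}(\cL;Y)$.

\section{The moduli space and its scanning map}\label{sec:moduli}

\subsection{Recollections and conventions}
All limits, colimits and fibres are homotopical. A space is \emph{$c$-connective} if it is $(c-1)$-connected, so $0$-connective means non-empty. A map of spaces or spectra is $c$-connected if its fibres are $c$-connective. For a spectrum $A$ we write $A\geq c$ if $\pi_iA=0$ for $i<c$. We put $\bS[-]=\Sigma^\infty_+$ and $\tS[-]=\fib(\bS[-]\to\bS)$.

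Sheaves take values in spaces or spectra. They live on locally compact spaces of finite covering dimension, so equivalences are detected on stalks. We use proper base change \cite[\S7.3]{HTT} and the six operations \cite{Vol}. We write $\cF(K)$ for the sections of $\cF$ over a compact set $K$. If a sheaf of spectra $\cG$ on $Z$ has stalks $\geq c$, then $\Gamma_c(Z;\cG)\geq c-\dim Z$. Here dimension is real; the dimension of a variety is complex.

For a submersion $f$ of manifolds, $f^*$ has a left adjoint $f_\#$. It satisfies base change and the projection formula, and it commutes with $\bS[-]$. On spectra it is $f_!$ twisted by the vertical tangent sphere \cite[\S\S3,\,6,\,7]{Vol}. When $f$ maps $M$ to a point, we write $f_\#$ as $|\cF|$ on spaces and as $\int_M\cG$ on spectra. For locally constant $\cF$, the space $|\cF|$ is the total space of the associated fibration. The functor $|-|$ takes external products to products, commutes with base change along maps of constant sheaves, and is unchanged by pullback along a linear surjection.

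\begin{lemma}\label{lem:integral}
Partition a real vector space $M$ into finitely many semialgebraic sets $Z$. If the stalks of $\cG$ on each $Z$ are $\geq c-\codim_\bR Z$, then $\int_M\cG\geq c$.
\end{lemma}
\begin{proof}
We have $\int_M\cG\simeq\Sigma^{\dim M}\Gamma_c(M;\cG)$. Refine the partition to a stratification and use the localisation sequences.
\end{proof}

We need two theorems of Goodwillie on cubes of spaces \cite[Theorems~2.3 and~2.6]{Goo2}.
\begin{itemize}
\item[(G1)] A strongly cocartesian $t$-cube with $c$-connected initial edges is $(1+t(c-1))$-cartesian.
\item[(G2)] Suppose that each $t$-dimensional face of an $(r+1)$-cube containing the terminal vertex is $\kappa(t)$-cartesian, where $\kappa$ is non-decreasing. Let $m$ be the minimum of $\sum\kappa(t_i)$ over all partitions $r+1=\sum t_i$. Then the cube is $(r+m)$-cocartesian. Hence, after applying $\bS[-]$, its total fibre is $\geq m$.
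\end{itemize}

\subsection{The scanning map}
Put $W=H^0(X,\cL)$ and $J=J^1\cL$, and consider the projections
\[
 p\colon\cL\to X,\qquad v\colon J\to\cL,\qquad p'\colon J-0\to X.
\]
Let $\cY$ be the sheaf of sections of $Y$, and let $\cE$ be its pushforward along the zero section of $\cL$. The stalk of $\cE$ is $Y_x$ at $0_x$ and is a point away from the zero section. Thus $(s^*\cE)(X)\simeq\Gamma(V(s);Y)$ for $s\in W$.

If $O$ is the sheaf represented by the open set $\cL-0$, then $\cE$ is the pushout of $O\leftarrow O\times p^*\cY\to p^*\cY$. Applying $p_\#$ and $p'_\#v^*$ gives two fibrations over $X$:
\begin{align*}
 \bar E=p_\#\cE&\simeq\operatorname{pushout}\big(S(\cL)\leftarrow S(\cL)\times_XY\to Y\big),\\
 E=p'_\#v^*\cE&\simeq\operatorname{pushout}\big(S(\cL)\leftarrow S(\cL)\times_XY\to S(J)\times_XY\big).
\end{align*}
The first is $S(\cL)*_XY$, with fibre $\Sigma^2Y_x$. The second is the join of the introduction, because $S(J)\cong S(\cL)*_XS(\Omega^1_X\otimes\cL)$. The natural map $E\to\bar E$ is a cobase change of $S(J)\times_XY\to Y$. So if $Y$ has non-empty fibres, then
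\begin{equation}\label{eq:G}
 \text{the fibres of $E\to\bar E$ are $(2n+1)$-connective.}
\end{equation}

Pull $\cE$ back along the evaluation $\cM(\cL)\times X\to\cL$ and push it forward to $\cM(\cL)$. The result is locally constant, with total space $\cM(\cL;Y)$. Pulling back the unit $v^*\cE\to p'^*E$ along $(s,x)\mapsto j^1s(x)$ then defines the \emph{scanning map} $\cM(\cL;Y)\to\Gamma(X;E)$.

In terms of the pushout, one extends $g$ to a tubular neighbourhood of $V(s)$, records $(j^1s(x),g(x))$ there, and records only $j^1s(x)$ elsewhere. This is the map of \cite[\S2.3]{Aum26}, read through the equivalences of \cite[\S5]{Aum26}. No section of $Y$ is needed.

\subsection{Interpolation}
That $\cL$ is \emph{$d$-jet ample} means that $W\to\bigoplus_i\cL_{x_i}/\fm_{x_i}^{k_i}\cL_{x_i}$ is onto for all distinct points $x_i$ and all $k_i$ with $\sum k_i\leq d+1$. We assume this from now on, with $d\geq1$.

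Let $\Sing(s)$ be the zero set of $j^1s$. For $S\subset X$ finite, let $W_S$ be the linear space of $s$ with $S\subset\Sing(s)$. For $K\subset X$ compact, let $W^K$ be the open set of $s$ with $K\cap\Sing(s)=\varnothing$.

\begin{lemma}\label{lem:codim}
Let $S$ have $a$ elements, and let $e,u\geq0$.
\begin{enumerate}
\item If $2a\leq d$, then a general $s\in W_S$ has $\Sing(s)=S$.
\item If $u\geq1$ and $2(a+u)\leq d+1$, then the $s\in W_S$ with $|\Sing(s)-S|\geq u$ and $\dim\Sing(s)=e$ have complex codimension at least $(e+1)u$ in $W_S$.
\item If $2u\leq d$, then the $s\in W$ with $|\Sing(s)|>u$ and $\dim\Sing(s)=e$ have complex codimension at least $(e+1)u+1$ in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the system $W_S$ has no base points outside $S$, so Bertini's theorem applies.

For (2), the pairs $(s,S')$ with $S'\in\UConf_u(X-S)$ and $s\in W_{S\cup S'}$ form a vector bundle over $\UConf_u(X-S)$, of total dimension $\dim W_S-u$. The fibre over a section $s$ as in the statement has dimension $eu$.

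For (3), take $S=\varnothing$ in this argument. By (1), the pairs with $|\Sing(s)|>u$ have dimension at most $\dim W-u-1$.
\end{proof}

\section{A tower for sections of constructible sheaves}\label{sec:tower}

\subsection{Construction}
Let $F$ be a contravariant functor from compact subsets of $X$ to spectra, or to sheaves of spectra on a vector space. We always assume that $F$ takes filtered intersections to colimits. The main example is $K\mapsto\bS[\cF(K)]$ for a sheaf of spaces $\cF$.

Let $P_r(K)$ be the set of functions $\lambda\colon K\to[0,1]$ supported on at most $r$ points. Topologise it as a quotient of $(K\times[0,1])^r$ by setting $\lambda(x)=\max(\{0\}\cup\{t_i\mid x_i=x\})$. It is compact, and the Hausdorff distance between the regions under the graphs is a metric on it. The space $P_0(K)$ is a point, and
\[
 P_b(K)-P_{b-1}(K)=\Conf_b(K)\times_{\mathfrak S_b}(0,1]^b.
\]
Let $F^\sharp$ be the sheaf on $P_r(K)$ associated with the presheaf
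\[
 U\longmapsto F\Big(\,\overline{\textstyle\bigcup_{\lambda\in U}\lambda^{-1}(1)}\,\Big).
\]
The set $\{(\lambda,x)\mid\lambda(x)=1\}$ is closed, so the stalk of $F^\sharp$ at $\lambda$ is $F(\lambda^{-1}(1))$. In particular, $F^\sharp$ is compatible with restriction to smaller $r$ and $K$.

\begin{definition}
Put $T_rF(K)=\Gamma(P_r(K);F^\sharp)$ and $\Delta_rF(K)=\fib(F(K)\to T_rF(K))$. We omit $K$ when $K=X$. For $F=\bS[\cF(-)]$ we write $T_r\cF$ and $\Delta_r\cF$.
\end{definition}

\subsection{Polynomiality}
\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item $T_r$ is exact. It commutes with colimit-preserving functors applied to the values of $F$, such as stalks, $\int_M$ and $\cG\otimes-$.
\item $T_0F(K)=F(\varnothing)$. The fibre of $T_bF(K)\to T_{b-1}F(K)$ is $\Gamma_c(\UConf_b(K);-)$ of a sheaf whose stalk at $S$ is the total fibre of the cube $(F(T))_{T\subset S}$.
\item If $A_0,\dots,A_r\subset K$ are disjoint open subsets, then the cube $T\mapsto T_rF(K-\bigcup_{i\in T}A_i)$ is cartesian.
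\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because global sections on a compact Hausdorff space preserve colimits of sheaves of spectra, and sheaves with other stable coefficients are obtained by tensoring \cite[\S5]{Vol}.

For (2), use the localisation sequence and push forward to $\UConf_b(K)$. The fibre over $S$ is $(0,1]^S$. A sheaf on $(0,1]$ with stalk $A$ at $1$ and constant value $B$ elsewhere has compactly supported sections $\fib(A\to B)$. Applying this in each coordinate gives the total fibre.

Part (3) is descent for the closed cover of $P_r(K)$ by the $P_r(K-A_i)$.
\end{proof}

So $T_r$ fixes constant functors, and it inverts any map that is an equivalence on sets of at most $r$ points. For a sheaf of spaces $\cF$, put $\cN=\tS[\cF]$. Then (2) reads
\begin{equation}\label{eq:layer}
 \fib\big(T_b\cF(K)\to T_{b-1}\cF(K)\big)\simeq\Gamma_c(\Conf_b(K);\cN^{\boxtimes b})_{h\mathfrak S_b}.
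\end{equation}

\subsection{Agreement on points}
\begin{lemma}\label{lem:finite}
If $\cF$ has contractible stalks outside a finite set $B\subset K$, then $\Delta_r\cF(K)$ has a finite filtration whose graded pieces are the spectra $\bigotimes_{x\in R}\cN_x$, for $R\subset B$ with $|R|>r$.
\end{lemma}
\begin{proof}
We have $\cF(K)\simeq\cF(B)$, and $T_r\cF(K)\simeq T_r\cF(B)$ by \eqref{eq:layer}. For $r\geq|B|$ we have $P_r(B)=[0,1]^B$, and the global sections of our sheaf on this cube are its stalk at $(1,\dots,1)$. Hence $\Delta_r\cF(B)=0$ for such $r$. Now descend in $r$ using \eqref{eq:layer}.
\end{proof}

\subsection{Cell attachments}
A sheaf on a compact polyhedron is \emph{constructible} if it is locally constant on the open simplices of some triangulation. When an $e$-cell $\sigma$ is attached, the restriction map on sections is a base change of $\cF_\sigma\to\Map(S^{e-1},\cF_\sigma)$. Induction over the cells therefore gives the following.
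\begin{itemize}
\item[($\ast$)] If a map of constructible sheaves is $(c+\dim\sigma)$-connected on stalks over each open simplex $\sigma$, then it is $c$-connected on global sections.
\end{itemize}

\begin{proposition}\label{prop:cells}
Let $\cF$ be constructible, with $c$-connective stalks, on a compact polyhedron $K\subset X$ of dimension at most $e<c$. Then $\Delta_r\cF(K)\geq(r+1)(c-e)$.
\end{proposition}
\begin{proof}
We induct on $e$. The case $e=0$ follows from Lemma~\ref{lem:finite}.

First consider an elementary collapse of $K$ onto $K'$. It removes an open $e$-cell and a free face, whose union is $H\cong\bR^{e-1}\times[0,\infty)$. Suppose that $\cF$ is locally constant on $H$. Then $\cF(K)\simeq\cF(K')$, and we claim that $T_r\cF(K)\simeq T_r\cF(K')$. By \eqref{eq:layer} and the K\"unneth formula, it suffices to show that locally constant sheaves on $\Conf_i(H)$ have vanishing $\Gamma_c$ for $i\geq1$. This holds because the minimum of the last coordinates splits off a factor $[0,\infty)$ from $\Conf_i(H)$.

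Now cut each $e$-simplex $\sigma$ by parallel hyperplanes into convex cells $\sigma_0,\dots,\sigma_r$. Let $A_i$ be the union over $\sigma$ of the interiors of the $\sigma_i$, and put $K_T=K-\bigcup_{i\in T}A_i$. If $T\neq\varnothing$, the remaining $e$-cells of $K_T$ can be collapsed one at a time through the cutting walls. By induction, $\Delta_r\cF(K_T)\geq(r+1)(c-e+1)$. The limit over the non-empty $T$ loses at most $r$, so it is $\geq(r+1)(c-e)$.

The cube $\cF(K_T)$ is strongly cartesian, with $(c-e)$-connected edges. By (G2) and Lemma~\ref{lem:formal}(3), the total fibre of the cube $\Delta_r\cF(K_T)$ is $\geq(r+1)(c-e)$. The two bounds give the result.
\end{proof}

\subsection{Convergence below the dimension}
Let $n\geq2$, and let $V\subset X$ be a subpolyhedron of dimension at most $2n-2$. We say that $\cF$ has \emph{level} $j\geq0$ if it is constructible for a triangulation of $(X,V)$, with stalks that are $(n+j)$-connective on $V$ and $(n+j+1)$-connective off $V$. As before, $\cN=\tS[\cF]$.

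\begin{lemma}\label{lem:hurewicz}
If $\cF$ has level $j$ and $\Gamma(X;\cN)\geq c$ with $0\leq c\leq j+1$, then $\cF(X)$ is $c$-connective.
\end{lemma}
\begin{proof}
Let $\cF'=\cF*\{0,1\}$ be the unreduced suspension, so that $\Sigma^\infty\cF'\simeq\Sigma\cN$. At an $m$-connective stalk of $\cF$, Freudenthal's theorem shows that the maps
\[
 \cF\lra\{0\}\times_{\cF'}\{1\}\qquad\text{and}\qquad\cF'\lra\Omega^\infty\Sigma\cN
\]
are $(2m-1)$- and $(2m+1)$-connected. By $(\ast)$, they are $(2j+1)$- and $(2j+3)$-connected on global sections. The second map shows that $\cF'(X)$ is $(c+1)$-connective. The first then shows that $\cF(X)$ is $c$-connective.
\end{proof}

\begin{theorem}\label{thm:convergence}
Let $\cF$ have level $0$.
\begin{enumerate}
\item If $\Gamma(X;\cN)\geq1$, then $\Delta_r\cF\geq\lfloor r/2\rfloor+1$.
\item If $\Gamma(X;\cN)\geq-e$ with $e\geq0$, then $\Delta_r\cF\geq-1-er$.
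\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $\rho=\lfloor r/2\rfloor+1=\lceil(r+1)/2\rceil$. We prove the following by descending induction on $j$: if $\cF$ has level $j$ and $\Gamma(X;\cN)\geq j+1$, then $\Delta_r\cF\geq\rho+rj$. For large $j$ this follows from Proposition~\ref{prop:cells}, which gives the bound $(r+1)(j-n)$.

Consider the strongly cocartesian cube of joins $\cF*T$, for $T\subset\{0,\dots,r\}$. If $T\neq\varnothing$, then $\tS[\cF*T]$ is a finite sum of copies of $\Sigma\cN$, so $\cF*T$ satisfies the hypotheses for $j+1$. Therefore
\begin{equation}\label{eq:punctured}
 \lim_{T\neq\varnothing}\Delta_r(\cF*T)\geq\rho+r(j+1)-r=\rho+rj.
\end{equation}

The cube $T_r(\cF*T)$ is cartesian. Indeed, if $|S|\leq r$, then every point of $\prod_{x\in S}(\cF_x*\{0,\dots,r\})$ misses one of the $r+1$ cones. So the cube $\prod_{x\in S}(\cF_x*T)$ is cocartesian, and Lemma~\ref{lem:formal} applies.

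Next we apply (G2) to the cube of spaces $(\cF*T)(X)$. By Lemma~\ref{lem:hurewicz}, its vertices are $(j+1)$-connective and its terminal vertex is $(j+2)$-connective. So the edges into the terminal vertex are $(j+1)$-connected. By (G1) and $(\ast)$, a face of dimension $t\geq2$ is $\kappa$-cartesian, where
\begin{align*}
 \kappa&=\min\big(1+t(n+j-1)-(2n-2),\ 1+t(n+j)-2n\big)\\
 &=1+(t-2)(n-1)+tj\ \geq\ \lceil t/2\rceil+tj.
\end{align*}
Thus (G2) applies with $\kappa(t)=\lceil t/2\rceil+tj$. It follows that the total fibre of the cube $\Delta_r(\cF*T)$ is $\geq\rho+(r+1)j$. Together with \eqref{eq:punctured}, this completes the induction.

(2) For $m\geq2$, the bounds on stalks give $\Gamma(X;\cN^{\otimes m})\geq(m-2)n+2\geq m-1$. Hence $\Gamma(X;\cN^{\otimes m})\geq m-1-em$ for all $m\geq1$. We claim that
\[
 \Gamma_c\big(\Conf_b(X);\cN^{\otimes m_1}\boxtimes\dots\boxtimes\cN^{\otimes m_b}\big)\geq\sum_i(m_i-1-em_i).
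\]
The sections over all of $X^b$ satisfy this bound by the K\"unneth formula. The fat diagonal is stratified by configuration spaces of fewer points, on which some exponents have been added together. For these strata the right-hand side is larger by at least one. So the claim follows by induction on $b$ from the localisation sequence.

Taking all $m_i=1$ in \eqref{eq:layer} gives $T_r\cF\geq-er$. Since $\bS[\cF(X)]\geq0$, the result follows.
\end{proof}

\section{Lefschetz theorems for singular hypersurfaces}\label{sec:lefschetz}

In this section $n\geq2$. For $s\in W$ we write $X^\circ=X-\Sing(s)$ and $V^\circ=V(s)-\Sing(s)$. We use a theorem of Goresky and MacPherson \cite[Part~II, \S1.2]{GM}:
\begin{itemize}
\item[(GM)] Let $U$ be a smooth variety of pure dimension $m$, not necessarily compact. Let $f\colon U\to\bP^N$ be a morphism with finite fibres, and let $H$ be a general hyperplane. Then $f^{-1}(H)\to U$ is $(m-1)$-connected.
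\end{itemize}

\begin{lemma}\label{lem:weak}
If $\dim\Sing(s)\leq e$ with $e\geq0$, then $H_i(X^\circ,V^\circ;A)=0$ for $i\leq n-e-2$ and every local system $A$.
\end{lemma}
\begin{proof}
We may assume $e\leq n-2$. Cutting by $e+1$ general members of $|\cL|$ gives a pair of smooth projective varieties $(X',V')\subset(X^\circ,V^\circ)$. By (GM) and the classical Lefschetz theorem, the maps $X'\to X^\circ$, $V'\to V^\circ$ and $V'\to X'$ are all $(n-e-2)$-connected. Now use the exact sequence of the triple $(X^\circ,V^\circ,V')$.
\end{proof}

For isolated singularities this falls one degree short of the smooth case. The loss is real, as a pair of lines in $\bP^2$ shows. We now prove that it only occurs in high codimension. Fix metrics and a connection, and let $\delta$ be the distance to $\Sing(s)$.

\begin{definition}
A section $s$ is \emph{mild} if $\Sing(s)$ is finite and there are integers $\ell_x\geq2$, for $x\in\Sing(s)$, such that $\sum\ell_x\leq d-1$ and
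\[
 |s|+\delta\,|\rd s|\geq c\,\delta^{\ell_x}\quad\text{near $x$, for some }c>0.
\]
\end{definition}

Non-singular sections are mild. The condition does not depend on the choices made, and it is semialgebraic by the Tarski--Seidenberg theorem.

\begin{proposition}\label{prop:mild}
If $s$ is mild, then $V^\circ\to X^\circ$ is $(n-1)$-connected.
\end{proposition}
\begin{proof}
We may assume that $s$ is singular. Let $U\subset W$ consist of the sections vanishing to order at least $\ell_x$ at each $x\in\Sing(s)$. Since $\sum\ell_x+2\leq d+1$, evaluation of $U$ at any two points of $X^\circ$ is onto. So the linear system $U+\bC s$ maps $X^\circ$ injectively to a projective space. By (GM), there are arbitrarily small $g\in U$ for which $V(s+g)\cap X^\circ\to X^\circ$ is $(n-1)$-connected.

Put $s_t=s+tg$ for $t\in[0,1]$. Near $x\in\Sing(s)$ we have $|g|\leq\varepsilon\delta^{\ell_x}$ and $|\rd g|\leq\varepsilon\delta^{\ell_x-1}$, where $\varepsilon$ is as small as we like. On $V(s_t)$ we have $|s|\leq|g|$, so mildness gives
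\[
 |\rd s_t|\geq(c-2\varepsilon)\,\delta^{\ell_x-1}.
\]
Away from these neighbourhoods, $|\rd s_t|$ is bounded below on $V(s_t)$ for small $g$, by compactness.

Hence $\{(t,y)\in[0,1]\times X^\circ\mid s_t(y)=0\}$ maps submersively to $[0,1]$. The normal lift of $\partial_t$ moves $y$ with speed $|g|/|\rd s_t|\leq C\delta(y)$, so its flow cannot reach $\Sing(s)$ in finite time. This flow is an isotopy in $X^\circ$ from $V^\circ$ to $V(s+g)\cap X^\circ$.
\end{proof}

For an isolated singular point $x$ of $s$, let $\cI_x(s)\subset\cO_{X,x}$ be the ideal of germs $g$ with $|g|\leq C(|s|+\delta|\rd s|)$ near $x$ for some $C$. We trivialise $\cL$ near $x$. This ideal is contained in $\fm_x^2$. It contains $(s)+\fm_x\cdot(\partial_1s,\dots,\partial_ns)$, so it has finite colength.

\begin{lemma}\label{lem:tangent}
Let $Z\subset W_{\{x\}}$ be an irreducible variety, not equal to $\{0\}$. There is a dense open subset $Z'\subset Z$ with the following property: if $s\in Z'$ has an isolated singularity at $x$, then $T_sZ\subset W$ maps into $\cI_x(s)$.
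\end{lemma}
\begin{proof}
We may take $Z$ smooth. Choose a Zariski neighbourhood $X'$ of $x$ on which $\cL$ is trivial, with \'etale coordinates $y_1,\dots,y_n$ cutting out $x$. Let $f$ be the universal function on $Z\times X'$, and put
\[
 \mathfrak n=(y_1,\dots,y_n),\qquad\mathfrak a=(f)+\mathfrak n\cdot(\partial_1f,\dots,\partial_nf).
\]
Let $\mu\colon\widetilde X\to Z\times X'$ be a log resolution of both ideals, with simple normal crossings divisor $D$. By generic smoothness, we may shrink $Z$ so that $\widetilde X$ and all intersections of components of $D$ are smooth over $Z$.

A holomorphic vector field $\xi$ on $Z$ then lifts, locally on $\widetilde X$, to a vector field $\tilde\xi$ tangent to every component of $D$. This lift preserves the ideals $\mathfrak n\cO_{\widetilde X}$ and $\mathfrak a\cO_{\widetilde X}$. The chain rule gives
\[
 \xi f=\tilde\xi(f)-\sum_i\tilde\xi(y_i)\,\partial_if\ \in\ \mathfrak a\cO_{\widetilde X}.
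\]
On $\{s\}\times X'$, the function $\xi f$ is the section $\xi(s)\in T_sZ$. Since $\mu$ is proper and surjective, $|\xi f|$ is locally bounded by a multiple of the sum of the absolute values of generators of $\mathfrak a$. This is the required inequality.
\end{proof}

\begin{proposition}\label{prop:nonmild}
Let $|S|=a$ and $u\geq1$, with $2(a+u)\leq d+1$. The sections in $W_S$ that have finite singular set and are not mild have real codimension at least $2u$ in $W_S$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:codim}(2), we need only consider singular sets $R\supset S$ with $m=|R-S|<u$. The space $W_R$ has codimension $(n+1)m$ in $W_S$, and $R$ varies in dimension $nm$. So it suffices to fix $R$ and prove the following: the Zariski closure of the set of non-mild $s$ with $\Sing(s)=R$ has codimension at least $u-m$ in $W_R$.

Let $Z$ be a component of this closure. Choose a non-mild $s\in Z$ with $\Sing(s)=R$ at which $Z$ is smooth and Lemma~\ref{lem:tangent} holds for all $x\in R$. Put $c_x=\dim\fm_x^2/\cI_x(s)$, so that $\fm_x^{2+c_x}\subset\cI_x(s)$. If $\sum c_x<u-m$, then
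\[
 \sum_{x\in R}(2+c_x)\leq2(a+m)+u-m-1\leq2(a+u)-2\leq d-1,
\]
and $s$ would be mild with $\ell_x=2+c_x$. Hence $\sum c_x\geq u-m$.

Choose ideals $\cI_x(s)\subset\cI'_x\subset\fm_x^2$ whose colengths $c'_x$ in $\fm_x^2$ add up to $u-m$. Then $\fm_x^{2+c'_x}\subset\cI_x'$ and $\sum(2+c'_x)\leq d+1$. By jet ampleness, $W_R\to\bigoplus_x\fm_x^2/\cI'_x$ is onto. Its kernel contains $T_sZ$, which proves the bound.
\end{proof}

\section{Comparing the moduli space with the section space}\label{sec:comparison}

Put $k=\lfloor d/2\rfloor$ and $h=\lceil d/2\rceil$. Call a map \emph{good} if it is a homology isomorphism in degrees $*<h$ and a surjection in degrees $*\leq k$. Theorem~\ref{thm:A} says that the scanning map is good.

\begin{lemma}\label{lem:fibrewise}
A map $f$ of spaces over a common base is good if it is good on all fibres.
\end{lemma}
\begin{proof}
The relative Serre spectral sequence shows that the relative homology $H_i(f)$ vanishes for $i\leq k$. It also shows that $H_{k+1}(f)$ is generated by classes from the fibres. If $h=k+1$, the boundary map vanishes on these classes, which gives injectivity in degree $k$.
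\end{proof}

\subsection{The discriminant}
For compact $K\subset X$, let $I(K)$ be the extension by zero to $W$ of the constant sheaf $\bS$ on $W^K$. The following estimate holds for all $n\geq1$.

\begin{lemma}\label{lem:vassiliev}
If $\cG$ is a sheaf on $W$ with stalks $\geq0$, then $\int_W\cG\otimes\Delta_kI\geq k+1$.
\end{lemma}
\begin{proof}
The stalk of $\Delta_kI$ at $s$ is $\Delta_k\cF$, where $\cF$ is represented by the open set $X-\Sing(s)$. Here $\tS[\cF]$ is $\Sigma^{-1}\bS$ on $\Sing(s)$ and zero elsewhere.

If $|\Sing(s)|\leq k$, the stalk vanishes by Lemma~\ref{lem:finite}. Otherwise $\cF(X)=\varnothing$, and \eqref{eq:layer} shows that the stalk is $\geq-1-k(2e+1)$, where $e=\dim\Sing(s)$. By Lemma~\ref{lem:codim}(3), such $s$ have real codimension at least $2(e+1)k+2$. These two numbers add up to $k+1$, so Lemma~\ref{lem:integral} applies.
\end{proof}

\subsection{Curves}\label{sec:curves}
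Let $n=1$. Extend $v^*\cE$ from $J-0$ to $J$ by the empty space. Pull it back to $W\times K$ along the jet evaluation, and let $\Theta(K)$ be the pushforward to $W$. Then $|\Theta(X)|\simeq\cM(\cL;Y)$, and scanning gives a natural map $|\Theta(K)|\to E(K)$.

If $|K|\leq k$, this map is an equivalence, because $W\to\prod_{x\in K}J_x$ is onto. So $T_k\bS[|\Theta|]\simeq T_kE$. The fibres of $E$ are $3$-connective, so $\Delta_kE\geq k+1$ by Proposition~\ref{prop:cells}. It remains to bound
\[
 \Delta_k\bS[|\Theta|]\simeq\int_W\Delta_k\bS[\Theta].
\]

The stalk of the integrand at $s$ is $\Delta_k\cF$ for a sheaf $\cF$ on $X$. The stalks of $\tS[\cF]$ are $\Sigma^{-1}\bS$ on $\Sing(s)$, are $\geq1$ at simple zeros, and vanish elsewhere.

If $s$ has $m\leq k$ singular points, Lemma~\ref{lem:finite} gives $\Delta_k\cF\geq k+1-2m$, and such $s$ have real codimension at least $2m$. If $|\Sing(s)|>k$, the estimate in the proof of Lemma~\ref{lem:vassiliev} applies unchanged. By Lemma~\ref{lem:integral}, $\Delta_k\bS[|\Theta|]\geq k+1$. Hence the scanning map is a homology isomorphism in degrees $*\leq k$, and Theorem~\ref{thm:A} holds for $n=1$.

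\subsection{Fibres of the Pontryagin--Thom map}
From now on $n\geq2$ and $Y$ has $n$-connective fibres. Fix $\phi\in\Gamma(X;\bar E)$. Let $\cQ$ be the fibre of the unit $\cE\to p^*\bar E$ over $p^*\phi$, and let $G$ be the fibre of $E\to\bar E$ over $\phi$. The projection formula gives
\begin{equation}\label{eq:Q}
 p_\#\cQ\simeq*,\qquad p'_\#v^*\cQ\simeq G.
\end{equation}
The space $\bar E_x\simeq\Sigma^2Y_x$ is $(n+2)$-connective. So $\cQ$ is locally constant on the zero section with $n$-connective stalks, and locally constant on $\cL-0$ with $(n+1)$-connective stalks.

For $s\in W_S$, let $\cN_s$ be the extension by zero to $X$ of $s^*\tS[\cQ]|_{X-S}$.

\begin{lemma}\label{lem:linear}
If $\dim\Sing(s)\leq e$ with $0\leq e\leq n$, then $\Gamma(X;\cN_s)\geq-e$. If $s$ is mild, then $\Gamma(X;\cN_s)\geq1$.
\end{lemma}
\begin{proof}
Put $\cN=\tS[\cQ]$. Let $i$ and $j$ be the inclusions into $\cL$ of the zero section and its complement. We have $p_!\cN=0$ by \eqref{eq:Q}. We also have $p_!j_*j^*\cN=0$, because locally constant sheaves on $S^1\times[0,\infty)$ have vanishing $\Gamma_c$. Applying $p_!$ to the fibre sequence $i_*i^!\cN\to\cN\to j_*j^*\cN$ gives $i^!\cN=0$. Hence $\cN\simeq j_*j^*\cN$.

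The homotopy sheaves $\pi_t(j^*\cN)$ vanish for $t\leq n$. They have no monodromy around the circles $S(\cL_x)$, because there $\cQ$ is pulled back from the simply connected space $\bar E_x$. So they are pulled back from local systems $A_t$ on $X$.

On $X^\circ$ the section $s$ is transverse to the zero section, so $s^*$ commutes with $j_*$ there. Thus $\cN_s|_{X^\circ}$ is filtered by the sheaves $\Sigma^tj'_*A_t$ for $t\geq n+1$, where $j'$ is the inclusion of $X^\circ-V^\circ$. Poincar\'e duality on $X^\circ$ and $V^\circ$ gives
\[
 H^m_c(X^\circ;j'_*A_t)\cong H_{2n-m}(X^\circ,V^\circ;A_t).
\]
By Lemma~\ref{lem:weak}, this vanishes for $m>n+e+1$. If $s$ is mild, it vanishes for $m>n$ by Proposition~\ref{prop:mild}. So $\Gamma_c(X^\circ;\cN_s)$ is $\geq-e$ in the first case and $\geq1$ in the second.

Finally, $\Gamma(\Sing(s);\cN_s)\geq n-2e\geq-e$, and this spectrum is $\geq1$ when $\Sing(s)$ is finite.
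\end{proof}

For compact $K\subset X$, let $\Phi(K)$ be the pushforward to $W$ of the pullback of $\cQ$ to $W\times K$. Its stalk at $s$ is $(s^*\cQ)(K)$. The restriction of $\Phi(S)$ to $W_S$ is constant, with value $Q_S=\prod_{x\in S}\cQ_{0_x}$.

\begin{proposition}\label{prop:key}
Let $|S|=a\leq k$ and put $u=h-a$. The restriction map
\[
 \bS\big[\,\big|\Phi(X)|_{W_S}\big|\,\big]\lra\bS[Q_S]
\]
is $u$-connected.
\end{proposition}
\begin{proof}
Fix $q\in Q_S$. Modify the pullback of $\cQ$ to $W_S\times X$ by requiring sections to take the value $q$ along $W_S\times S$. The resulting sheaf $\cF$ has contractible stalks on $W_S\times S$ and is unchanged elsewhere. Let $\Psi(K)$ be the pushforward of $\cF|_{W_S\times K}$ to $W_S$. Then $|\Psi(X)|$ is the fibre of $\big|\Phi(X)|_{W_S}\big|\to Q_S$ over $q$. So it suffices to show that $\tS[|\Psi(X)|]\geq u$.

Write $\cF_s$ for the restriction of $\cF$ to $\{s\}\times X$. Then $\tS[\cF_s]=\cN_s$. If $s\neq0$, then $\cF_s$ has level $0$ with respect to $V(s)$.

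Suppose first that $u=0$. By Lemma~\ref{lem:codim}(1), some $s\in W_S$ has finite singular set. Then $\cF_s(X)$ is non-empty by Lemmas~\ref{lem:linear} and~\ref{lem:hurewicz}. So $|\Psi(X)|$ is non-empty, as required.

Now let $u\geq1$, and put $r=2u-2$. Note that $2(a+u)=2h\leq d+1$. If $|K|\leq r$, then $W_S\to\prod_{x\in K-S}\cL_x$ is onto, so \eqref{eq:Q} gives
\[
 |\Psi(K)|\simeq\prod_{x\in K-S}\big|\cQ|_{\cL_x}\big|\simeq*.
\]
Hence $T_r\bS[|\Psi|]\simeq\bS$, and
\[
 \tS[|\Psi(X)|]\simeq\int_{W_S}\Delta_r\bS[\Psi].
\]
The stalk of the integrand at $s$ is $\Delta_r\cF_s$. We bound it using Lemma~\ref{lem:linear} and Theorem~\ref{thm:convergence}. There are three cases.
\begin{itemize}
\item If $s$ is mild, then $\Delta_r\cF_s\geq\lfloor r/2\rfloor+1=u$.
\item If $\Sing(s)$ is finite but $s$ is not mild, then $\Delta_r\cF_s\geq-1$. By Proposition~\ref{prop:nonmild}, these $s$ have real codimension at least $2u$. We have $2u-1\geq u$.
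\item If $\dim\Sing(s)=e\geq1$, then $\Delta_r\cF_s\geq-1-er$. (For $s=0$ we have $e=n$, and this follows directly from \eqref{eq:layer}, since $\cN_0$ has stalks $\geq n$.) By Lemma~\ref{lem:codim}(2), these $s$ have real codimension at least $2(e+1)u$. We have $2(e+1)u-1-er=2u+2e-1\geq u$.
\end{itemize}
Lemma~\ref{lem:integral} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \S\ref{sec:curves} we may assume $n\geq2$. Put $A(K)=\big|\Phi(X)|_{W^K}\big|$. The unit $v^*\cQ\to p'^*G$ gives a natural map $A(K)\to G(K)$. For $K=X$, this is the map induced by scanning on the fibres over $\phi\in\Gamma(X;\bar E)$. By Lemma~\ref{lem:fibrewise}, it suffices to prove that it is good. Consider the square
\[
\begin{tikzcd}
 \bS[A(X)]\arrow[r]\arrow[d]&\bS[G(X)]\arrow[d]\\
 T_k\bS[A]\arrow[r]&T_kG.
\end{tikzcd}
\]
The right-hand map is $(k+1)$-connected by \eqref{eq:G} and Proposition~\ref{prop:cells}. Since $\bS[A(K)]\simeq\int_W\bS[\Phi(X)]\otimes I(K)$, the left-hand map is $(k+1)$-connected by Lemma~\ref{lem:vassiliev}. So both vertical maps are homology isomorphisms in degrees $*\leq k$. It remains to show that the bottom map is $h$-connected.

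Let $|S|=a\leq k$. For $T\subset S$, the map $A(T)\to G(T)$ factors through $A'(T)=\big|\Phi(S)|_{W^T}\big|$. Since $W\to\prod_{x\in S}J_x$ is onto, \eqref{eq:Q} gives
\[
 A'(T)\simeq\prod_{x\in T}\big|v^*\cQ|_{J_x-0}\big|\times\prod_{x\in S-T}\big|v^*\cQ|_{J_x}\big|\simeq G(T).
\]
The total fibre of the cube $(I(T))_{T\subset S}$ is the constant sheaf $\Sigma^{-a}\bS$ on $W_S$, extended by zero. The space $W_S$ has real codimension $2(n+1)a$. So the map between the total fibres of the cubes $\bS[A(T)]$ and $\bS[A'(T)]$ is the $(2n+1)a$-fold suspension of the map in Proposition~\ref{prop:key}. It is therefore $(h+2na)$-connected.

The space $\UConf_a(X)$ has real dimension $2na$. By Lemma~\ref{lem:formal}(2), the map on the $a$th layers is $h$-connected for each $a\leq k$. Hence the bottom map is $h$-connected.

The statement about cohomology follows from the universal coefficient theorem.
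\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For smooth $V=V(s)$, the Lefschetz theorem says that $X$ is obtained from $V$, up to homotopy, by attaching cells of dimension at least $n$. The fibres of $Y'$ have no homotopy groups in degrees $\geq n$. So $\Gamma(X;Y')\to\Gamma(V;Y')$ is an inclusion of components. It is an equivalence if $n\geq2$ and $\pi_{n-1}$ of the fibre vanishes too.

Thus $\cM^{\mathrm{ext}}(\cL;Y)$ is equivalent to the space of triples $(s,\psi,g)$, where $\psi\in\Gamma(X;Y')$ and $g$ is a lift of $\psi|_{V(s)}$ to $Y$. Its fibre over $\psi$ is $\cM(\cL;\psi^*Y)$, and $\psi^*Y\to X$ has $(n-1)$-connected fibres. The fibre of $\Gamma(X;E')\to\Gamma(X;Y')$ over $\psi$ is the target of the scanning map for $\psi^*Y$. These scanning maps are natural in $\psi$, so they assemble into a map over $\Gamma(X;Y')$. It is good by Theorem~\ref{thm:A} and Lemma~\ref{lem:fibrewise}.
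\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By \eqref{eq:G}, we have $\pi_0\Gamma(X;E)\cong\pi_0\Gamma(X;\bar E)$. For $n=1$, take $F=S^0$. Then $\bar E$ is an oriented $S^2$-bundle with a section, so the target has infinitely many components. The source has only finitely many.

For $n\geq2$, take $F=K(\bQ/\bZ,n-1)$. The sequence $F\to K(\bZ,n)\to K(\bQ,n)$ is stably a cofibre sequence, as one checks on rational and mod $p$ homology. The reduced rational homology of $K(\bQ,n)$ vanishes strictly between degrees $n$ and $2n$. So for $n\leq i\leq2n-2$, the torsion group $\pi_i^sF$ embeds in the finitely generated group $\pi_i^sK(\bZ,n)$, and is finite.

By Freudenthal's theorem, $\pi_i\Sigma^2F$ is then finite for $n+1<i\leq2n$. By obstruction theory, only finitely many components of $\Gamma(X;\bar E)$ have vanishing primary invariant in $H^{n+1}(X;\bQ/\bZ)$.

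The primary invariant of the image of $(s,g)$ is the Gysin pushforward of $g\in H^{n-1}(V(s);\bQ/\bZ)$. For high powers of $\cL$ we have $b_{n-1}(V(s))>b_{n+1}(X)$, because $|\chi(V(s))|$ tends to infinity while the other Betti numbers stay fixed. The kernel of the Gysin map then contains elements of infinitely many different orders. The order of $g$ is constant on components of $\cM(\cL;Y)$. So the scanning map is not injective on $\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Put $k=\lfloor d/2\rfloor$ and take $\cL=\cO(2k+1)$, which is $d$-jet ample. Here $E=S(J)$. This is a trivial $S^3$-bundle over $S^2$, because $c_1(J)$ is even. So $\Gamma(X;E)\simeq S^3\times\Omega^2S^3$.

A non-zero section has at most $k$ singular points. In the notation of \S\ref{sec:curves}, the sheaf $\Delta_k\bS[\Theta]$ is therefore supported at $s=0$, where its stalk is $\geq-1-3k$. Since $\dim_\bR W=4k+4$, the map $\bS[\cM(\cL)]\to T_kE$ is $(k+3)$-connected. In particular, it is injective on $H_{k+1}(-;\bF_2)$.

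The Pontryagin ring $H_*(\Omega^2S^3;\bF_2)$ is polynomial, with a generator $y$ in degree one \cite[Part~III]{CLM}. The class $y^{k+1}\neq0$ is represented by a torus $(S^1)^{k+1}\to\Gamma(X;E)$ whose coordinates alter a section on disjoint open discs $A_0,\dots,A_k$. This gives a map of cubes
\[
 \bS\Big[\prod_{i\notin T}S^1\Big]\lra T_kE\Big(X-\bigcup_{i\in T}A_i\Big).
\]
The fundamental class of the torus comes from the total fibre of the first cube. The second cube is cartesian by Lemma~\ref{lem:formal}(3). So $y^{k+1}$ maps to zero in the homology of $T_kE$, and it cannot come from $\cM(\cL)$.

The scanning map is an integral isomorphism in degrees $*\leq k$. By universal coefficients, it is therefore not surjective on $H_{k+1}(-;\bZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Smooth conics are $2$-spheres. The component of null-homotopic maps in $\cM(\cL;Y)$ fibres over $\cM(\cL)$, with fibre $\Map_0(S^2,S^2)$ and with a section given by a constant map. The fibre has $H_1\cong\bZ$. The monodromy acts trivially on this group, since orientation-preserving diffeomorphisms of $S^2$ are isotopic to the identity. Also $H_1(\cM(\cL))\cong\bZ$, because the discriminant is irreducible. So $H_1$ of this component has rank two.

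On the other side, $E_x\simeq\Sigma^2(S^3\times S^2)\simeq S^4\vee S^5\vee S^7$. By obstruction theory, the fundamental group of any component of $\Gamma(\bP^2;E)$ is a quotient of $H^4(\bP^2;\pi_5E_x)\cong\bZ\oplus\bZ/2$. This has rank one, so the scanning map is not injective on $H_1$.
\end{proof}

\end{document}
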